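\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pslc}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\cp}{\mathbb{C}\mathrm{P}^1}
\newcommand{\sm}{(\mathbb{S},\mathbb{M})}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hopf}{Hopf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Harmonic maps for framed representations]{A direct construction of harmonic maps for framed $\pslc$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta and Sau proved that a non-degenerate type-preserving framed $\pslc$-representation admits an equivariant harmonic map to $\HH^3$ asymptotic to the framing, unique once the principal parts of its Hopf differential are fixed. We give a short proof that uses neither the heat flow nor the Fuchsian case. The map is a limit of solutions of Dirichlet problems whose boundary values are given by explicit formulas. The argument also identifies an inequality that the principal parts must satisfy for certain reducible representations.
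\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Donaldson \cite{Don}, generalized by Corlette \cite{Cor88}, every irreducible $\pslc$-representation of the fundamental group of a closed Riemann surface has an equivariant harmonic map to $\HH^3$. On a punctured surface one must also say where the ends go, and the framed representations of Fock and Goncharov \cite{FG} record this information. The corresponding theorem is due to Gupta and Sau \cite{GS}, and this article gives a new proof of it.

Let $\sm$ be a marked and bordered surface whose set $\mathbb{P}$ of interior marked points satisfies $\chi(\mathbb{S}\setminus\mathbb{P})<0$. A point $X$ of the enhanced Teichm\"uller space $\mathcal{T}^\pm\sm$ has a conformal completion $\hat X$, which is a punctured Riemann surface with universal cover $\HH^2$. A framed representation consists of a homomorphism $\rho:\pi_1(\hat X)\to\pslc$ and an equivariant map $\beta$ from the lifts of the marked points to $\cp$. Definitions and conventions are in \S2.

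\begin{thm}[Gupta--Sau, {\cite[Theorem 1.2]{GS}}]\label{thm:main}
Let $X\in\mathcal{T}^\pm\sm$, and let $(\rho,\beta)$ be a non-degenerate type-preserving framed representation. A $\rho$-equivariant harmonic map $u:\HH^2\to\HH^3$ asymptotic to $\beta$ exists. Two such maps coincide if their Hopf differentials have the same compatible principal parts at the punctures.
\end{thm}

The proof also says which principal parts occur.

\begin{thm}\label{thm:which}
In the same setting, compatible and aligned principal parts are realized by a $\rho$-equivariant harmonic map asymptotic to $\beta$ if and only if they are stable.
\end{thm}

Alignment (\S\ref{ss:pp}) excludes one real ray of leading coefficients at each crown end; for those, see the remark after Proposition \ref{prop:exist}. Stability (Definition \ref{def:stable}) is a linear inequality among the residues, and it is vacuous when $\rho$ has no fixed point in $\cp$. The argument of \cite{GS} treats the absence of a fixed point as a consequence of non-degeneracy. Example \ref{ex} shows that it is not, and that the inequality cannot be dropped. Our proof of Theorem \ref{thm:main} includes these reducible representations.

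The proof in \cite{GS} starts from the Fuchsian case, due to Allegretti \cite{All} after Gupta \cite{GupWild} and Sagman \cite{Sag}. It bends the Fuchsian harmonic map using Fock--Goncharov coordinates and estimates from \cite{GS1}, builds a non-positively curved metric on the domain, and runs the heat flow. The principal parts are then compared through Minsky's estimates \cite{Min} and polygonal exhaustions. We use none of these results. We write down a model map $u_0$ on each end, and solve Dirichlet problems with boundary values $u_0$ on an exhaustion of $\hat X$. A single integration of the formula for the Laplacian of the squared distance then bounds the distance from the solutions to $u_0$. It also shows that the derivative of the limit differs from $du_0$ by a square-integrable term, which determines the principal parts. Uniqueness comes from the Bochner formula. The one existence theorem that we quote is for the Dirichlet problem on a compact surface with boundary.

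Several of the ideas have earlier sources. Exhaustion by Dirichlet problems is used for maps of infinite energy in \cite{Wolf,Hua,Sag,GupWild,DM}. Closest to our treatment is the work of Li, Liu and Xu \cite{LLX} on maps to $\HH^2$, with trivial monodromy and a reflection symmetry. They control the Hopf differential by a Hessian inequality, deduce bounded distance from equality of principal parts, and estimate nearly geodesic curves with a Busemann function. Extracting a destabilizing object from a divergent sequence is the method of Simpson \cite{Sim88,Sim90}, and our stability condition is of the kind found there and in wild non-abelian Hodge theory \cite{BB}. Lemma \ref{lem:decay} is a version of Minsky's estimate, which we prove directly. Interpolation across half-strips in the crown ends, and the final step of the uniqueness argument, follow the pattern of \cite{GS1,GS,Sag}. What we add is the elementary model at a crown end, and the way one integral identity yields both the distance bound and the principal parts.

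\section{Preliminaries}

\subsection{Enhanced Teichm\"uller space}

A point $X\in\mathcal{T}^\pm\sm$ is a marked hyperbolic surface. Each point of $\mathbb{P}$ is represented by a cusp or by a closed boundary geodesic carrying a sign. A boundary component of $\mathbb{S}$ with $m$ marked points is represented by a \emph{crown}, that is, a cycle of $m$ bi-infinite geodesics separated by $m$ \emph{boundary cusps}. The \emph{Farey set} $F_\infty\subset\partial_\infty\widetilde X$ consists of the lifts of the cusps and boundary cusps, together with one endpoint, selected by the sign, of each lift of a closed boundary geodesic.

The completion $\hat X$ is obtained by attaching Euclidean half-cylinders to the closed boundary geodesics and Euclidean half-planes to the others. It is the complement of a finite set in a closed Riemann surface $\overline X$, and it has \emph{cusp}, \emph{cylinder} and \emph{crown ends}. Unless a coordinate is specified, norms, Laplacians and integrals refer to a fixed smooth conformal metric on $\overline X$.

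Fix a holomorphic coordinate $z$ at each puncture, and write $z=e^{i\zeta}$ with $\zeta=\theta+it$. A lift of the end is a half-plane $\{t>T\}$, whose stabilizer is generated by $\gamma(\zeta)=\zeta+2\pi$. We increase $T>0$ whenever convenient. The next lemma only serves to locate the boundary cusps in this coordinate, and is proved in the Appendix.

\begin{lem}\label{lem:dir}
The boundary cusps in a lifted crown end can be numbered $p_j$, $j\in\mathbb{Z}$, so that $\gamma p_j=p_{j+m}$, and so that $t\to\infty$ and $\theta\to\phi_j:=\phi_0+2\pi j/m$ as a point of $\widetilde X$ tends to $p_j$.
\end{lem}

\subsection{Framed representations}

A \emph{framing} of $\rho$ is a $\rho$-equivariant map $\beta:F_\infty\to\cp$. At a given end we write $A=\rho(\gamma)$, and at a crown end $\xi_j=\beta(p_j)$. The pair $(\rho,\beta)$ is \emph{type-preserving} if $A$ is parabolic at cusp ends and loxodromic at cylinder ends; we need no assumption on $A$ at crown ends. Of \emph{non-degeneracy} \cite[Definition 4.3]{AB} we use only the following consequences:
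\begin{itemize}
\item[(N1)] $\xi_j\neq\xi_{j+1}$ at every crown end;
\item[(N2)] the image of $\beta$ is not contained in a pair of points each fixed by $\rho$;
\item[(N3)] if all the ends are cusps, then $\beta$ is not constant.
\end{itemize}
An equivariant map $u$ is \emph{asymptotic to $\beta$} if $u(x)\to\beta(p)$ whenever $x\in\widetilde X$ tends to $p\in F_\infty$ non-tangentially, that is, within bounded distance of a geodesic ray.

\medskip
\noindent\textit{Remarks.} Two conventions are implicit in Theorem \ref{thm:main}, which would be false without them.

(i) Every approach to a boundary cusp is non-tangential, but at the other points of $F_\infty$ the approach has to be restricted. Indeed, if $\rho$ has a non-trivial kernel, then an orbit of the kernel accumulates at these points, and $u$ is constant on it.

(ii) At a cylinder end, $p$ is the attracting fixed point of $\gamma^{\pm1}$. Every continuous equivariant map therefore tends at $p$ to the attracting fixed point of $A^{\pm1}$. We take ``type-preserving'' to include that this point is $\beta(p)$. This can always be arranged by changing a sign of $X$, which does not affect $\hat X$. The asymptotic condition at cylinder ends is then automatic.

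\medskip
We write points of the upper half-space as $(\eta,h)\in\CC\times\mathbb{R}_{>0}$. A Busemann function at $\xi\in\cp$ is a function that equals $-\log h$ in some such coordinates with $\xi=\infty$. At a crown end, choose Busemann functions $b_j$ at $\xi_j$ with $b_{j+m}\circ A=b_j$. Let $\ell_j$ be the geodesic from $\xi_j$ to $\xi_{j+1}$, and let $l_j$ be the constant value of $b_j+b_{j+1}$ on $\ell_j$. For even $m$, the \emph{metric residue} $\sum_{j=0}^{m-1}(-1)^jl_j$ does not depend on the choice of the $b_j$.

\subsection{Principal parts}\label{ss:pp}

The Hopf differential $\Hopf(u)=\langle u_z,u_z\rangle\,dz^2$ of an equivariant harmonic map descends to a holomorphic quadratic differential $q$ on $\hat X$. If $q$ has a pole of order $k\geq2$ at a puncture, its \emph{principal part} is the form
\[
P=z^{-\epsilon}\left(\alpha_rz^{-r}+\dots+\alpha_1z^{-1}\right)dz,\qquad r=\lfloor k/2\rfloor,\quad \epsilon=k/2-r,
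\]
determined up to sign by $\sqrt q-P=O(|z|^{-1/2})\,dz$. An equivalent requirement is that $\sqrt q-P$ be square-integrable. For $k\le1$ we put $P=0$.

Consider a crown end and a principal part of order $k=m+2$. A primitive of $2P$ on $\{t>T\}$ is asymptotic to a constant multiple of $e^{-im\zeta/2}$. Hence there are \emph{horizontal directions} $\theta_j=\theta_0+2\pi j/m$, a constant $a>0$, and primitives $w_j=x_j+iy_j$ of $\pm2P$ such that
\begin{equation}\label{eq:w}
w_j\sim a\,e^{-im(\zeta-\theta_j)/2},\qquad w_{j+m}\circ\gamma=w_j,\qquad w_j+w_{j+1}=c_j\in\CC .
\end{equation}
The asymptotic relation holds as $t\to\infty$, uniformly for bounded $\theta$. We number the directions so that $|\theta_j-\phi_j|\le\pi/m$, and call $P$ \emph{aligned} if the inequality is strict. At the other ends, alignment is no condition.

The half-strips $S_j=\{|\theta-\theta_j|<3\pi/(2m),\ t>T\}$ cover the lifted end, and only consecutive ones meet. For large $T$, \eqref{eq:w} gives $y_j\le-1$ and $y_{j+1}\ge1$ on $S_j\cap S_{j+1}$. Moreover, $\log w_j$ is $C^1$-close to an affine function on the convex set $S_j$. So $w_j$ is injective on $S_j$, and its image contains a sector $\{|w|>R_0,\ |\arg w|<2\pi/3\}$. The last statement also holds for any holomorphic function that differs from $w_j$ by a bounded amount.

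\begin{defn}[Compatible principal part]
At a cusp or cylinder end, $P$ is \emph{compatible} if $P=\alpha_1\,dz/z$ and $4\pi|\im\alpha_1|$ is the translation length $L$ of $A$. (At a cusp, $\alpha_1$ is thus any real number.) At a crown end, $P$ is \emph{compatible} if it has order $m+2$ and, when $m$ is even,
\begin{equation}\label{eq:comp}
\re\oint dw_0=-\sum_{j=0}^{m-1}(-1)^jl_j ,
\end{equation}
where the integral is taken once counterclockwise around $z=0$.
\end{defn}

These are the conditions of \cite[\S2.3]{GS}, with the residue normalized as the period of $2P$ and its sign fixed by the numbering. The proof of uniqueness will not use \eqref{eq:comp}.

\subsection{Some analytic preliminaries}

We quote the equivariant form of Hamilton's theorem \cite{Ham}; see the proof of \cite[Theorem 2.1]{Cor92}, or \cite[\S3]{WZ}. It needs no hypothesis on $\rho$.

\begin{thm}[Dirichlet problem]\label{thm:dir}
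Let $Y\subset\hat X$ be a compact connected subsurface with non-empty smooth boundary, and let $u_0:\HH^2\to\HH^3$ be smooth and $\rho$-equivariant. On the preimage of $Y$ there is a $\rho$-equivariant harmonic map to $\HH^3$, smooth up to the boundary and equal to $u_0$ there.
\end{thm}

We also use three standard formulas. Let $u,v$ be smooth maps from a Riemann surface to $\HH^3$, with $v$ harmonic, and let $\tau(u)$ be the tension field of $u$. Put $\delta=d(u,v)$, and let $\nu$ be the unit vector at $u$ pointing to $v$. Identify the tangent spaces at $u$ and $v$ by parallel transport, and let $\parallel$ and $\perp$ denote components along and orthogonal to $\nu$. The second variation of arclength (cf.\ \cite{SY}) gives
\begin{equation}\label{eq:dist}
\begin{gathered}
\tfrac12\Delta\delta^2=Q-\delta\,\langle\tau(u),\nu\rangle,\\
Q=|du^\parallel-dv^\parallel|^2+\frac{\delta}{\sinh\delta}\,|du^\perp-dv^\perp|^2+\delta\tanh\frac\delta2\,\left(|du^\perp|^2+|dv^\perp|^2\right),
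\end{gathered}
\end{equation}
with $Q=|du-dv|^2$ where $\delta=0$. The first term of $Q$ is $|\nabla\delta|^2$, and $\frac{\delta}{\sinh\delta}+\frac\delta2\tanh\frac\delta2=\frac\delta2\coth\frac\delta2\ge1$. Therefore
\begin{equation}\label{eq:dist2}
Q\ge|du-dv|^2,\qquad\text{and}\qquad\Delta\delta\ge-|\tau(u)|\ \text{ where }\delta>0 .
\end{equation}
Next, a Busemann function $b$ has Hessian $\langle\cdot,\cdot\rangle-db^2$. So, with $\perp$ now taken relative to $\nabla b$,
\begin{equation}\label{eq:bus}
\Delta(b\circ u)=|du^\perp|^2+\langle\tau(u),\nabla b\rangle .
\end{equation}
Finally, in a conformal coordinate $W=x+iy$, write $E=|v_x|^2+|v_y|^2$ and $\Hopf(v)=q\,dW^2$. Since $4|v_x\wedge v_y|^2=E^2-16|q|^2$, the Bochner formula \cite{ES} reads
\begin{equation}\label{eq:boch}
\Delta E=2|\nabla dv|^2+E^2-16|q|^2\ \ge0 .
\end{equation}

\subsection{Asymptotic behaviour of harmonic maps}

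The two lemmas below are needed only for uniqueness and for the necessity of stability. The first uses Osserman's barrier \cite{Oss}.

\begin{lem}\label{lem:KO}
If $v$ is harmonic on a closed disk of radius $r$ on which $|q|\le\lambda$, then $E\le4\lambda+24/r^2$ at the center.
\end{lem}

\begin{proof}
Center the disk at $0$. The function $g=4\lambda+24r^2(r^2-|W|^2)^{-2}$ satisfies $\Delta g\le g^2-16\lambda^2$ and is infinite on the boundary. At a positive maximum of $E-g$, \eqref{eq:boch} would give $\Delta(E-g)\ge E^2-g^2>0$, which is impossible.
\end{proof}

\begin{lem}\label{lem:decay}
Let $v$ be harmonic on a domain $\Omega\subsetneq\CC$ with $\Hopf(v)=\frac14dW^2$, and let $R(W)$ be the distance from $W$ to $\partial\Omega$.
\begin{itemize}
\item[(a)] Where $R\ge4$, we have $|v_x|^2-1=|v_y|^2\le24e^{-R/2}$.
\item[(b)] If $\Omega$ contains all large real $x$ and $R(x)$ grows linearly, then there is a unit-speed geodesic $\sigma$ such that $d(v(x),\sigma(x))$ is bounded as $x\to+\infty$.
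\end{itemize}
\end{lem}

\begin{proof}
(a) Put $s=|v_y|^2$. The hypothesis gives $|v_x|^2=1+s$ and $E=1+2s$, so \eqref{eq:boch} becomes
\[
\Delta s=|\nabla dv|^2+2s+2s^2 .
\]
By Lemma \ref{lem:KO}, $s\le12$ where $R>1$. Take a point with $R\geq 4$ as the origin, and consider the square $|x|,|y|\le R/2$. The function $12\cosh x\cosh y/\cosh(R/2)$ solves $\Delta\psi=2\psi$ and dominates $s$ on the boundary of the square. By the maximum principle it dominates $s$ at the origin.

(b) Integrate $|\nabla dv|^2\le\Delta s$ against a cut-off function. By (a), the $L^2$-norm of $\nabla dv$ on $[k,k+1]\times[0,1]$ decays exponentially in $k$. By Fubini's theorem there is then a $y_0\in[0,1]$ such that the curve $c(x)=v(x+iy_0)$ has integrable acceleration $\kappa=|\nabla_xc'|$ near $+\infty$. It suffices to prove the claim for $c$.

Choose $x_0$ large, with $\int_{x_0}^\infty\kappa\le\frac12$, and a Busemann function $b$ whose gradient at $c(x_0)$ points along $c'$. Then $f=(b\circ c)'$ satisfies $f(x_0)\ge1$ and $f'\ge1-f^2-\kappa$. So $g=\max(1-f,0)$ satisfies $g'\le-g+\kappa$ almost everywhere as long as $g\le1$, and thus
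\[
g(x)+\int_{x_0}^xg\le\tfrac12 .
\]
Hence $g$ never reaches $1$, and $g$ is integrable. Since also $f\le|c'|\le1+s$, we get $b(c(x))=x+O(1)$. Write $c=(\eta,h)$ in coordinates with $b=-\log h$. Then $h\asymp e^{-x}$ and $|\eta'|\le h|c'|=O(e^{-x})$, so $\eta=\eta_\infty+O(e^{-x})$ for some $\eta_\infty\in\CC$. Take $\sigma(x)=(\eta_\infty,e^{-x})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix a compatible principal part $P$ at each puncture. The letter $C$ denotes constants that depend only on the fixed data.

\subsection{Defining the model map}

\begin{lem}\label{lem:model}
There is a smooth $\rho$-equivariant map $u_0:\HH^2\to\HH^3$ with the following properties.
\begin{itemize}
\item[(a)] $|\tau(u_0)|$ is bounded on $\hat X$, in the metric of $\overline X$.
\item[(b)] On an end with $P=0$, the energy of $u_0$ is finite. On an end with $P\ne0$, equipped with the flat metric $|2P|$, the norm $|du_0|$ is bounded and $\Hopf(u_0)/P^2-1$ is square-integrable.
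\item[(c)] If the principal parts are aligned, then $u_0$ is asymptotic to $\beta$.
\end{itemize}
\end{lem}

\begin{proof}
An equivariant map is a section of a bundle over $\hat X$ with contractible fiber $\HH^3$. So it is enough to define $u_0$ on one lift of each end, equivariantly under $\gamma$.

\emph{Cusp end.} Choose coordinates with $A(\eta,h)=(\eta+2\pi,h)$, put $\mu=2|\alpha_1|$, and set
\[
u_0=\left(\theta,\ \mu^{-1}\sinh\mu t\right),
\]
read as $(\theta,t)$ if $\mu=0$. A map $(\theta,h(t))$ is harmonic when $hh''=h'^2-1$, so this well-known map is harmonic. Its Hopf differential is $-\frac14\mu^2d\zeta^2=P^2$, and (b) and (c) are clear from the formula.

\emph{Cylinder end.} By compatibility, a primitive $w$ of $\pm2P$ satisfies $\re w\circ\gamma=\re w+L$. Set $u_0=\ell(\re w)$, where $\ell$ is the axis of $A$, parametrized by arclength in the direction of translation. This map is harmonic, with Hopf differential $P^2$.

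\emph{Crown end.} Adding constants $s_j=s_{j+m}$ to the $b_j$ adds $s_j+s_{j+1}$ to $l_j$. The cyclic system $s_j+s_{j+1}=-l_j-\re c_j$ is always solvable for odd $m$. For even $m$ it is solvable when the alternating sum of the right-hand sides vanishes. This is \eqref{eq:comp}, because $\sum_{j=0}^{m-1}(-1)^jc_j=w_0-w_m=\oint dw_0$. We may therefore assume that
\begin{equation}\label{eq:match}
x_j+x_{j+1}=-l_j .
\end{equation}
Fix a smooth function $\chi$ with $\chi(y)=0$ for $y\le-1$ and $\chi(y)=1$ for $y\ge1$. Take coordinates with $\xi_j=\infty$ and $b_j=-\log h$, so that $\xi_{j\pm1}\in\CC$ by (N1), and set
\begin{equation}\label{eq:model}
u_0=\Big(\xi_{j+1}+\chi(y_j)\,(\xi_{j-1}-\xi_{j+1}),\ e^{x_j}\Big)\qquad\text{on }S_j .
\end{equation}
On $S_j\cap S_{j+1}$, the $j$-th formula gives the point of $\ell_j$ where $b_j=-x_j$, and the next formula gives the point of $\ell_j$ where $b_{j+1}=-x_{j+1}$. These points agree by \eqref{eq:match}. The formula does not depend on the choice of such coordinates, so it is equivariant.

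In the coordinate $w_j=x+iy$, the horizontal lines are mapped to unit-speed geodesics, and $\partial_yu_0$ is orthogonal to $\partial_xu_0$. Thus $\tau(u_0)=\nabla_y\partial_yu_0$ and $\Hopf(u_0)/P^2-1=-|\partial_yu_0|^2$. Both $|\partial_yu_0|$ and $|\nabla_y\partial_yu_0|$ vanish outside the half-strip $|y|\le1$, and on it they are $O(e^{-x})=O(e^{-|w_j|})$. This proves (b). It also proves (a), since $|w_j|\asymp|z|^{-m/2}$ while $|dw_j/dz|$ grows only like a power of $1/|z|$. If $P$ is aligned, then $x_j\to+\infty$ along the boundary cusp $p_j$, by Lemma \ref{lem:dir} and \eqref{eq:w}. Hence $u_0\to\xi_j$ there.
\end{proof}

\subsection{Stability}

Let $\xi\in\cp$ be fixed by $\rho$, and let $b_\xi$ be a Busemann function at $\xi$. The group changes $b_\xi$ only by constants, so $d(b_\xi\circ u_0)$ descends to $\hat X$. By \eqref{eq:bus} and Lemma \ref{lem:model}(a), the integral
\begin{equation}\label{eq:flux}
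\Phi(\xi)=\int_{\hat X}\Delta(b_\xi\circ u_0)=\int_{\hat X}|du_0^\perp|^2+\int_{\hat X}\langle\tau(u_0),\nabla b_\xi\rangle
\end{equation}
is defined in $(-\infty,+\infty]$.

\begin{defn}[Stable principal parts]\label{def:stable}
The principal parts are \emph{stable} if $\Phi(\xi)>0$ for every fixed point $\xi$ of $\rho$.
\end{defn}

The next lemma makes this explicit; it is not needed if $\rho$ has no fixed point. Call a fixed point \emph{exceptional} if it is an endpoint of every $\ell_j$ at every crown end.

\begin{lem}\label{lem:stable}
If a fixed point $\xi$ is not exceptional, then $\Phi(\xi)=+\infty$. If it is exceptional, then
\begin{equation}\label{eq:res}
\Phi(\xi)=4\pi\sum_{\mathrm{ends}}\re\alpha_1 ,
\end{equation}
with the sign of each $P$ chosen as in the proof. Compatible, aligned and stable principal parts always exist.
\end{lem}

\begin{proof}
Suppose that $\xi$ is not an endpoint of some $\ell_j$. The region $\{|x_j|\le1\}\cap S_j\cap S_{j+1}$ has infinite flat area, and $u_0$ maps it to a compact segment of $\ell_j$, which is nowhere tangent to $\nabla b_\xi$. So $\int|du_0^\perp|^2=\infty$.

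Now let $\xi$ be exceptional. At a crown end, (N1) shows that $\xi_j=\xi$ for exactly every other $j$, and $m$ is even because $A\xi=\xi$. Choose the sign of $P$ so that $2P=dw_j$ for those $j$. For the remaining $j$ we have $\xi_{j-1}=\xi_{j+1}=\xi$, so \eqref{eq:model} runs along a single geodesic ending at $\xi$. Hence $d(b_\xi\circ u_0)=-2\re P$ on the whole end. The same identity holds at a cylinder end for one choice of sign, since the axis of $A$ ends at $\xi$. In both cases the outward flux $\int_0^{2\pi}\partial_t(b_\xi\circ u_0)\,d\theta$ equals $4\pi\re\alpha_1$. At a cusp the flux tends to $-2\pi\mu$, which is $4\pi\alpha_1$ if we take $\alpha_1\le0$. Green's formula gives \eqref{eq:res}.

Alignment restricts only the leading coefficient at a crown end, and compatibility restricts only the order and $\im\alpha_1$. So both can be achieved, and we are done if no point is exceptional. If two points were exceptional, there would be no cusps and these two points would contain the image of $\beta$, contrary to (N2). If one point is exceptional, then some end is not a cusp, by (N3). At that end $\re\alpha_1$ is a free parameter, and we choose it to make \eqref{eq:res} positive.
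\end{proof}

\subsection{Uniform distance bound}

Let $Y_n$ be the compact surface obtained from $\hat X$ by removing the sets $\{t>n\}$. Let $u_n$ be the harmonic map over $Y_n$ given by Theorem \ref{thm:dir}. Apply \eqref{eq:dist} to the pair $(u_0,u_n)$, writing $\delta_n,\nu_n,Q_n$ for the quantities there, and put $M_n=\max_{Y_n}\delta_n$. The function $\delta_n^2$ vanishes to second order on $\partial Y_n$. Integrating \eqref{eq:dist} therefore gives the identity on which the proof rests:
\begin{equation}\label{eq:key}
\int_{Y_n}Q_n=\int_{Y_n}\delta_n\,\langle\tau(u_0),\nu_n\rangle\ \le\ CM_n .
\end{equation}
By \eqref{eq:dist2}, the energy of $u_n$ on any fixed compact set is $O(1+M_n)$. The energy density is subharmonic by \eqref{eq:boch}, so the mean value inequality yields
\begin{equation}\label{eq:lip}
|du_n|=O\big(\sqrt{1+M_n}\,\big)\quad\text{uniformly on compact sets.}
\end{equation}

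\begin{prop}\label{prop:bound}
If the principal parts are stable, then the sequence $M_n$ is bounded.
\end{prop}

\begin{proof}
By \eqref{eq:dist2} and Lemma \ref{lem:model}(a), on each annulus $\{T\le t\le n\}$ the function $\delta_n+C|z|^2$ is strictly subharmonic where $\delta_n>0$. Since $\delta_n=0$ on $\{t=n\}$, the maximum principle gives
\begin{equation}\label{eq:core}
M_n\le\max_{Y_T}\delta_n+C .
\end{equation}

Suppose that $M_n\to\infty$ along a subsequence. By \eqref{eq:lip}, the $u_n$-image of any compact subset of $\HH^2$ has diameter $o(M_n)$. Together with \eqref{eq:core}, this shows that $\delta_n/M_n\to1$ pointwise. It also shows that the image, seen from a fixed point of $\HH^3$, subtends an angle tending to $0$. So along a further subsequence, $u_n$ converges pointwise to a single point $\xi\in\cp$. By equivariance, $\rho$ fixes $\xi$.

Now $\nu_n\to-\nabla b_\xi$ pointwise, and $Q_n\ge\delta_n\tanh(\delta_n/2)\,|du_0^\perp|^2$. Divide the equality in \eqref{eq:key} by $M_n$. Fatou's lemma on the left and dominated convergence on the right give
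\[
\int_{\hat X}|du_0^\perp|^2\le-\int_{\hat X}\langle\tau(u_0),\nabla b_\xi\rangle ,
\]
where $\perp$ now refers to $\nabla b_\xi$. By \eqref{eq:flux} this says that $\Phi(\xi)\le0$, contradicting stability.
\end{proof}

\subsection{The limit and its Hopf differential}

\begin{prop}\label{prop:exist}
If the principal parts are stable, then there is a $\rho$-equivariant harmonic map $u$ at bounded distance from $u_0$ whose Hopf differential has these principal parts.
\end{prop}

\begin{proof}
By Proposition \ref{prop:bound}, \eqref{eq:lip} and elliptic regularity, a subsequence of $u_n$ converges smoothly on compact sets. The limit $u$ is equivariant, harmonic, and at bounded distance from $u_0$. By \eqref{eq:key}, \eqref{eq:dist2} and Fatou's lemma,
\[
\int_{\hat X}|du-du_0|^2<\infty .
\]
This integral is conformally invariant. Let $q=\Hopf(u)$. On an end with $P=0$, the energy of $u$ is finite, so $q$ is integrable and has at most a simple pole.

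On an end with $P\ne0$, work in the flat metric $|2P|$. It is complete at the puncture, with injectivity radius bounded below there. By Lemma \ref{lem:model}(b), the holomorphic function $f=q/P^2-1$ satisfies
\[
|f|\le C(\varepsilon+\varepsilon^2),\qquad\text{where}\quad\varepsilon=|du-du_0|+\left|\Hopf(u_0)/P^2-1\right|\in L^2 .
\]
Averaging over flat disks of a fixed radius shows that $f\to0$ at the puncture. In particular $q$ is meromorphic. Where $|f|\le1$ the inequality improves to $|f|\le C\varepsilon$, so $f\in L^2$ near the puncture. Hence $\sqrt q-P=(\sqrt{1+f}-1)P$ is square-integrable, which means that $P$ is the principal part of $q$.
\end{proof}

\noindent\textit{Remark.} Alignment has not been used in this proposition. In all cases $u$, like $u_0$, tends to $\xi_j$ along every direction $\theta$ with $|\theta-\theta_j|<\pi/m$.

\subsection{Uniqueness and the proofs of the theorems}

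\begin{prop}\label{prop:close}
Let $v,v'$ be $\rho$-equivariant harmonic maps asymptotic to $\beta$ whose Hopf differentials have the given principal parts. Then $d(v,v')$ is bounded. If the principal parts are aligned, then $d(v,u_0)$ is bounded too.
\end{prop}

\begin{proof}
It suffices to bound the distance on each end. Let $q=\Hopf(v)$. On cusp and cylinder ends $u_0$ is harmonic with principal part $P$, so there the argument allows $v'=u_0$.

\emph{Cusp with $P=0$.} Here $q=O(e^{-t})\,d\zeta^2$. Lemma \ref{lem:KO}, on disks of radius $t/2$ in the $\zeta$-plane, gives $|dv|=O(1/t)$, and likewise for $v'$. So $d(v,v')=O(\log t)$. This function is subharmonic on the half-cylinder. Comparing it with $C+\epsilon t$ and letting $\epsilon\to0$ shows that it is bounded.

\emph{Cylinder end, or cusp with $P\neq0$.} Let $w=2i\alpha_1\zeta$. A primitive $W$ of $2\sqrt q$ equals $w+O(e^{-t})$, so it is a coordinate on $\{t>T\}$ whose image contains a half-plane. By Lemma \ref{lem:decay}(a), $v$ is Lipschitz in $\zeta$ for large $t$, and so is $v'$. As $d(v,v')$ is periodic in $\theta$, it is enough to bound it along one ray on which $t\to\infty$.

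At a cylinder end $\im\alpha_1\ne0$, so the line $\re w=0$ contains such a ray. By Lemma \ref{lem:decay}(a), both maps are bounded along it. At a cusp, choose the sign of $P$ so that $w=\mu t$ on the ray $\theta=0$. By Lemma \ref{lem:decay}(b), each of $v(it)$ and $v'(it)$ stays within bounded distance of a geodesic traversed with speed $\mu$. Both geodesics end at the point given by $\beta$, so the two maps stay a bounded distance apart.

\emph{Crown end.} On $S_j$, a primitive $W$ of $\pm2\sqrt q$ differs from $w_j$ by a bounded amount. By \S\ref{ss:pp}, it is a coordinate whose image contains a sector $\{|W|>R_0,\ |\arg W|<2\pi/3\}$. Lemma \ref{lem:decay}(b) provides a unit-speed geodesic $\sigma_j$. By Lemma \ref{lem:decay}(a), $v$ is Lipschitz away from the boundary of the sector, and it maps the lines $\re W=x$, for all large $x$, to curves of uniformly bounded length. It follows that for every $B$,
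\begin{equation}\label{eq:track}
d\big(v,\sigma_j(x_j)\big)\ \text{ is bounded on }\ V_j=\{\zeta\in S_j:\ x_j\ge-B\}.
\end{equation}
For large $B$ the sets $V_j$ cover the lifted end. Indeed, a point of $S_j$ with $x_j<0$ lies in $S_{j+1}$ or $S_{j-1}$, and $x_j+x_{j\pm1}$ is constant. Up to the action of $\gamma$ there are only $m$ of these sets. Unit-speed geodesic rays with a common endpoint stay a bounded distance apart. So it remains to see that the endpoints $\sigma_j(+\infty)$ do not depend on $v$.

If $P$ is aligned, then $x_j\to+\infty$ along a ray to $p_j$, and hence $\sigma_j(+\infty)=\xi_j$. In this case \eqref{eq:model} shows that $u_0$ satisfies \eqref{eq:track} as well.

If $P$ is not aligned, we may take $\phi_j=\theta_j+\pi/m$. A ray to $p_j$ then lies eventually in $S_j\cap S_{j+1}$. Since $v$ diverges along it, \eqref{eq:track} forces $|x_j|\to\infty$. Thus $x_{k(j)}\to+\infty$ along the ray for an index $k(j)\in\{j,j+1\}$ that does not depend on $v$, and $\sigma_{k(j)}(+\infty)=\xi_j$. By (N1) we have $k(j)\ne k(j+1)$. Since $k(j)-j$ is periodic, it must be constant, and again every endpoint is determined.
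\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:stable} we can choose compatible, aligned and stable principal parts. Proposition \ref{prop:exist} gives an equivariant harmonic map at bounded distance from $u_0$. It is asymptotic to $\beta$ because $u_0$ is.

Now let $v,v'$ be two such maps with the same compatible principal parts, and put $\delta=d(v,v')$. The function $\delta^2$ is subharmonic on $\hat X$ by \eqref{eq:dist}, and bounded by Proposition \ref{prop:close}. It therefore extends subharmonically to $\overline X$ and is constant, so $Q=0$. If $\delta>0$, then $dv^\perp=dv'^\perp=0$, so the oriented geodesic through $v(x)$ and $v'(x)$ does not depend on $x$. Its endpoints are fixed by $\rho$, and they contain the image of $\beta$ since $v$ is asymptotic to $\beta$. This contradicts (N2). Hence $v=v'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:which}]
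Stability is sufficient by Proposition \ref{prop:exist} and Lemma \ref{lem:model}(c). Conversely, let $v$ realize the principal parts, and let $\xi$ be fixed by $\rho$. The function $\psi=b_\xi\circ v-b_\xi\circ u_0$ descends to $\hat X$, and it is bounded by Proposition \ref{prop:close}. By Green's formula, $\int_{Y_t}\Delta\psi$ is the derivative of the bounded function $t\mapsto\sum_{\mathrm{ends}}\int_0^{2\pi}\psi(\theta+it)\,d\theta$. By \eqref{eq:bus}, it tends to $\int|dv^\perp|^2-\Phi(\xi)$ as $t\to\infty$. This limit must then be zero, so
\[
\Phi(\xi)=\int_{\hat X}|dv^\perp|^2 .
\]
If the integral vanished, $v$ would take its values in one geodesic ending at $\xi$, and this would contradict (N2) as above. So $\Phi(\xi)>0$.
\end{proof}

\begin{exa}\label{ex}
Let $X$ be a pair of pants with geodesic boundary. Let $\rho$ send two boundary loops to $\eta\mapsto2\eta$ and $\eta\mapsto2\eta+1$, and their product to $\eta\mapsto4\eta+2$. Frame by the finite fixed points $0$, $-1$ and $-2/3$, and choose the signs of $X$ accordingly. This framed representation is non-degenerate and type-preserving, and $\infty$ is an exceptional point. The compatible principal parts in which every $\alpha_1$ is purely imaginary have $\Phi(\infty)=0$. By Theorem \ref{thm:which}, they are not realized.
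\end{exa}

\appendix

\section{Directions of the boundary cusps}

We use the Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter V, \S6]{LV}. It states that if $g$ is quasiconformal near $0$, with $g(0)=0$ and Beltrami coefficient $\mu_g$ satisfying $\int|\mu_g|\,|z|^{-2}\,|dz|^2<\infty$, then $g(z)/z$ has a finite non-zero limit at $0$.

\begin{proof}[Proof of Lemma \ref{lem:dir}]
Each boundary cusp is isometric to $\{x\ge x_0,\ |s|\le\frac12\}$ with the metric $dx^2+e^{-2x}ds^2$, and $x$ is arclength on both of its sides. Delete these cusps, and glue the $m$ half-planes of the crown end directly to each other along the rays $x\ge x_0$. The result $F$ is a planar end. Near infinity it is a punctured disk whose flat structure comes from a quadratic differential with a pole of order $m+2$; see \cite[\S7]{Str} and \cite{GupHalf}. The gluing rays are horizontal, so they tend to the puncture in $m$ equally spaced directions. A half-strip of bounded width about such a ray has the same asymptotic direction as the ray.

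Map the crown end of $\hat X$ to $F$ as follows. Consider the union of a boundary cusp with the two adjacent Euclidean half-strips of width $1$. On it, keep $x$ fixed and rescale each arc $x=\mathrm{const}$, of length $2+e^{-x}$, linearly onto the corresponding arc of length $2$ in $F$. Elsewhere use the identity. Near infinity this is a homeomorphism, which is $(1+O(e^{-x}))$-bi-Lipschitz on these $m$ regions and isometric outside them. The Beltrami coefficient of its inverse is thus integrable for the flat area of $F$. It is then also integrable for $|dz|^2/|z|^2$, which is smaller near the pole. By the theorem above, the inverse preserves angles at the puncture, and the lemma follows.
\end{proof}

\begin{thebibliography}{GupW}

\bibitem[All]{All} D.~G.~L. Allegretti, \emph{Stability conditions and Teichm\"uller space}, Math. Ann. (2024).

\bibitem[AB]{AB} D.~G.~L. Allegretti and T. Bridgeland, \emph{The monodromy of meromorphic projective structures}, Trans. Amer. Math. Soc. \textbf{373} (2020).

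\bibitem[BB]{BB} O. Biquard and P. Boalch, \emph{Wild non-abelian Hodge theory on curves}, Compos. Math. \textbf{140} (2004).

\bibitem[Cor88]{Cor88} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988).

\bibitem[Cor92]{Cor92} K. Corlette, \emph{Archimedean superrigidity and hyperbolic geometry}, Ann. of Math. \textbf{135} (1992).

\bibitem[DM]{DM} G. Daskalopoulos and C. Mese, \emph{Infinite energy harmonic maps from Riemann surfaces to CAT(0) spaces}, arXiv:2210.11434.

\bibitem[Don]{Don} S.~K. Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. \textbf{55} (1987).

\bibitem[ES]{ES} J. Eells and J.~H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964).

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006).

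\bibitem[Gup14]{GupHalf} S. Gupta, \emph{Meromorphic quadratic differentials with half-plane structures}, Ann. Acad. Sci. Fenn. Math. \textbf{39} (2014).

\bibitem[Gup21]{GupWild} S. Gupta, \emph{Harmonic maps and wild Teichm\"uller spaces}, J. Topol. Anal. \textbf{13} (2021).

\bibitem[GS24]{GS1} S. Gupta and G. Sau, \emph{On harmonic maps from the complex plane to hyperbolic 3-space}, arXiv:2404.06354.

\bibitem[GS25]{GS} S. Gupta and G. Sau, \emph{Harmonic maps and framed $\pslc$-representations}, arXiv:2508.10335.

\bibitem[Ham]{Ham} R.~S. Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture Notes in Math. 471, Springer, 1975.

\bibitem[Hua]{Hua} A.~C. Huang, \emph{Harmonic maps of punctured surfaces to the hyperbolic plane}, arXiv:1605.07715.

\bibitem[LV]{LV} O. Lehto and K.~I. Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem[LLX]{LLX} Q. Li, J. Liu and Y. Xu, \emph{Harmonic maps from punctured Riemann surfaces to the hyperbolic plane with prescribed Scherk asymptotics}, arXiv:2609.18297.

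\bibitem[Min]{Min} Y.~N. Minsky, \emph{Harmonic maps into hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. \textbf{332} (1992).

\bibitem[Oss]{Oss} R. Osserman, \emph{On the inequality $\Delta u\geq f(u)$}, Pacific J. Math. \textbf{7} (1957).

\bibitem[Sag]{Sag} N. Sagman, \emph{Infinite energy equivariant harmonic maps, domination, and anti-de Sitter 3-manifolds}, J. Differential Geom. \textbf{124} (2023).

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{Compact group actions and the topology of manifolds with non-positive curvature}, Topology \textbf{18} (1979).

\bibitem[Sim88]{Sim88} C.~T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem[Sim90]{Sim90} C.~T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[Str]{Str} K. Strebel, \emph{Quadratic differentials}, Springer, 1984.

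\bibitem[Wol]{Wolf} M. Wolf, \emph{Infinite energy harmonic maps and degeneration of hyperbolic surfaces in moduli space}, J. Differential Geom. \textbf{33} (1991).

\bibitem[WZ]{WZ} D. Wu and X. Zhang, \emph{Poisson metrics and Higgs bundles over noncompact K\"ahler manifolds}, arXiv:2109.01776.

\end{thebibliography}

\end{document}
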